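\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\VFA}{\operatorname{VF_{alg}}}
\newcommand{\LieA}{\operatorname{Lie_{alg}}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Danilov-Gizatullin surfaces: a short proof]
{A short proof of the algebraic density property of Danilov-Gizatullin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32M17, 14R20. Secondary: 32M25.}

\begin{abstract}
Let $V$ be obtained from a Hirzebruch surface by removing an ample section. Donzelli proved that every algebraic vector field on $V$ is a Lie combination of complete algebraic ones. We give a short self-contained proof. The coordinate ring of $V$ is generated by first integrals of complete fields, and a single bracket identity lets us adjoin these generators one at a time. We use neither the Danilov-Gizatullin isomorphism theorem nor the transitivity of the automorphism group.
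\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Complete vector fields and density property}

A holomorphic vector field is called complete when its flow is defined at every point for all complex times. The work of Anders\'en and Lempert \cite{AL} on automorphisms of $\C^n$, $n\geq 2$, rests on the fact that complete polynomial fields generate the Lie algebra of all polynomial fields. Varolin \cite{V1} turned this fact into a definition.

\begin{definition}
For a smooth complex affine variety $X$, let $\VFA(X)$ be the Lie algebra of algebraic vector fields, and let $\LieA(X)$ be the smallest Lie subalgebra containing the complete ones. If $\LieA(X)=\VFA(X)$, then $X$ has the \emph{algebraic density property}.
\end{definition}

The usual way to verify this property is due to Kaliman and Kutzschebauch \cite{KK}. One finds a non-zero $\C[X]$-module inside $\LieA(X)$ and enlarges it by automorphisms. The module comes from the identity
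\begin{equation}\label{identity}
[\xi,a\eta]-[a\xi,\eta]=\xi(a)\eta+\eta(a)\xi,
\end{equation}
which they apply to a regular function $a$ annihilated by one of the two fields. Andrist, Freudenburg, Huang, Kutzschebauch and Schott \cite{AFHKS} iterate this case of the identity in order to combine the kernels of more than two fields. This gives a short proof for Danielewski surfaces.

\subsection*{Danilov-Gizatullin surfaces}

Throughout, $S$ is an ample section of the ruling of a Hirzebruch surface $\Sigma_d$, and $n=S^2$. The smooth affine surface $V=\Sigma_d-S$ is called a Danilov-Gizatullin surface. Donzelli \cite{D} proved that $V$ has the algebraic density property (Theorem \ref{main} below).

His proof starts from the theorem of Danilov and Gizatullin \cite{DG,FKZ} that $n$ determines $V$, which he uses to write $V$ as a torus quotient. A series of bracket computations with invariant monomials produces a module. Gizatullin's transitivity theorem \cite{G} and the criterion of \cite{KK} finish the argument. Later Andrist \cite{A}, following joint work with Kutzschebauch and Poloni \cite{AKP}, constructed such a module on a larger class of Gizatullin surfaces. He starts from explicit equations and adjoins one coordinate at a time by computing in a chain of charts.

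The proof given here relies on none of these results, and its only bracket computations are two instances of the Leibniz rule.

\subsection*{Outline of the proof of Theorem \ref{main}}

For each fiber $v=c$ of the ruling there is a regular function $x_c$ with $\{x_c\neq0\}\cong\C^*\times\C$, and these functions generate $\C[V]$ (Proposition \ref{ring}). Each $x_c$ is a first integral of a complete field $\xi_c$ for which $v\xi_c$ is complete as well (Proposition \ref{fields}).

The main point is to apply (\ref{identity}) with $a=v$, although $v$ has a pole and is annihilated by none of the $\xi_c$. This gives a module over $\C[x_0,x_c]$ in $\LieA(V)$ for each $c\neq 0$. All these rings contain $x_0$, so the same identity with $a=x_0$ merges the modules into one over $\C[V]$ (Theorem \ref{module}). The idea of iterating (\ref{identity}) is that of \cite{AFHKS}. Finally, an argument on orders of vanishing (Theorem \ref{principle}) takes the place of the automorphisms.

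\section{Construction of generators for $\C[V]$}\label{construction}

Choose any coordinate $v$ on the base $\mathbb{P}^1$ of the ruling, view it as a rational function on $V$, and put $u=1/v$. Over each of the affine lines $v\neq0$ and $v\neq\infty$ we can trivialize the ruling so that $S$ becomes the section at infinity. This gives the classical description of $V$ as a union of two planes $\C^2_{(u,x)}$ and $\C^2_{(v,y)}$, glued by
\[
x=\lambda v^my+r(v),\qquad \lambda\in\C^*,\quad r\in\C[v,v^{-1}].
\]
Here $x$ and $y$ are local generators of $\mathcal{O}(S)$ along $S$, and $x/y=\lambda v^m$ on $S$. Hence $m=S^2=n$. After rescaling $y$, adding a polynomial in $u$ to $x$, and adding a polynomial in $v$ to $y$, we have
\begin{equation}\label{glue}
x=v^ny+r(v),\qquad r(v)=r_1v+\dots+r_{n-1}v^{n-1}.
\end{equation}
Moreover $r\neq0$, since otherwise the lines $x=0$ and $y=0$ would glue to a projective curve in the affine surface $V$.

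For $c\in\C$, write the Laurent polynomial $(1-cu)^nr(v)$ as $p_c(u)+q_c(v)$, where $p_c$ and $q_c$ are polynomials and $q_c(c)=0$. Multiplying (\ref{glue}) by $(1-cu)^n$ shows that
\begin{equation}\label{xc}
x_c:=(1-cu)^nx-p_c(u)=(v-c)^ny+q_c(v)
\end{equation}
is a regular function on $V$. Note that $x_0=x$.

\begin{proposition}\label{ring}
The functions $x_c$ have the following properties.
\begin{enumerate}
\item[(a)] Put $t_c=1/(v-c)$. Then $(x_c,t_c)$ is an isomorphism from $U_c=\{x_c\neq0\}\subset V$ onto $\C^*\times\C$.
\item[(b)] If $c_0,\dots,c_n$ are distinct, then $\C[V]=\C[x_{c_0},\dots,x_{c_n}]$.
\item[(c)] If $P\in V$ and $v(P)=0$, then $x_c(P)\neq0$ for all but finitely many $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Away from the fiber $v=c$, the coefficients of $x$ and $y$ in (\ref{xc}) are invertible on the respective charts. So $(x_c,t_c)$ identifies the complement of this fiber with $\C^2$. On the fiber itself $x_c=q_c(c)=0$.

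(b) Let $f\in\C[V]$ have degree $e$ in $x$, with leading term $g(u)x^e$. In the other chart its leading term is $g(1/v)v^{ne}y^e$, so $\deg g\leq ne$. In particular $f$ is constant if $e=0$. By the Vandermonde determinant, the polynomials $(1-c_iu)^n$ span all polynomials of degree at most $n$. Thus for $e>0$ we can write $g$ as a linear combination of products of $e$ of them. Subtracting from $f$ the same combination of products of the $x_{c_i}$ lowers the degree in $x$, and we conclude by induction.

(c) Collecting the positive powers of $v$ in $(1-cu)^nr(v)$, we get
\[
q_c(v)-q_c(0)=\sum_{k=1}^{n-1}r_k\sum_{j=0}^{k-1}\binom nj(-c)^jv^{k-j}.
\]
Set $v=c$ and use $\sum_{j=0}^{k-1}(-1)^j\binom nj=(-1)^{k-1}\binom{n-1}{k-1}$ to find $q_c(0)$. Then (\ref{xc}) gives
\[
x_c(P)=y(P)(-c)^n+\sum_{k=1}^{n-1}\binom{n-1}{k-1}r_k(-c)^k.
\]
Since $r\neq0$, this is a non-zero polynomial in $c$.
\end{proof}

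\section{Algebraic density property of $V$}

We now come to Donzelli's theorem.

\begin{theorem}\label{main}
Every Danilov-Gizatullin surface $V$ satisfies $\LieA(V)=\VFA(V)$.
\end{theorem}

The next statement replaces \cite[Theorem 1]{KK}. Its proof adapts the standard argument that the coordinate ring of a smooth variety has no non-trivial ideal stable under all derivations (compare \cite{S}).

\begin{theorem}\label{principle}
Let $X$ be a smooth irreducible affine variety, and let $L\subset\VFA(X)$ be a Lie subalgebra whose values span every tangent space. If $h\VFA(X)\subset L$ for some non-zero $h\in\C[X]$, then $L=\VFA(X)$.
\end{theorem}

\begin{proof}
The set $J=\{f\in\C[X]: f\VFA(X)\subset L\}$ is a non-zero ideal. It is stable under $L$, because
\[
\xi(f)\eta=[\xi,f\eta]-f[\xi,\eta]\in L
\]
for $f\in J$, $\xi\in L$ and $\eta\in\VFA(X)$. Suppose that all elements of $J$ vanish at a point $P$, and take $f\in J$ with the least order of vanishing at $P$. The lowest homogeneous term of its Taylor series has a non-zero derivative in some direction $w\in T_PX$. If $\xi\in L$ has value $w$ at $P$, then $\xi(f)\in J$ has smaller order than $f$, a contradiction. By the Nullstellensatz, $1\in J$.
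\end{proof}

The complete fields we need are the usual shears and overshears (see \cite{V2}) of the cylinders $U_c$. As in \cite{A}, we extend them to $V$ by clearing denominators.

\begin{proposition}\label{fields}
For $c\in\C$ and a sufficiently large integer $N=N(c)$, the field
\[
\xi_c=x_c^N\,t_c\frac{\partial}{\partial t_c},
\]
written in the coordinates $(x_c,t_c)$ of $U_c$, extends to $V$. Moreover:
\begin{enumerate}
\item[(a)] all fields in $\C[x_c]\xi_c$ and $\C[x_c]v\xi_c$ are regular and complete on $V$;
\item[(b)] $\xi_c(x_c)=0$ and $\xi_c(v)\neq0$, and $\xi_c(x_0)\neq0$ if $c\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v=c+1/t_c$, the field
\[
v\xi_c=x_c^N(1+ct_c)\frac{\partial}{\partial t_c}
\]
is also regular on $U_c$. The algebra $\C[V]$ is finitely generated and $\C[U_c]=\C[V][1/x_c]$. So for large $N$ both $\xi_c$ and $v\xi_c$ map $\C[V]$ into $x_c\C[V]$. Hence every field in (a) is regular on $V$ and vanishes outside $U_c$. Inside $U_c$ it is tangent to the lines $x_c=\mathrm{const}$, and on each line its flow solves an equation $\dot t_c=\alpha t_c+\beta$ with constant coefficients. This proves (a).

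The first two claims of (b) are immediate. For $c\neq0$, the expression $x_0=(x_c+p_c(u))/(1-cu)^n$ shows that $x_0$ is not a function of $x_c$ alone. Thus $\partial x_0/\partial t_c\neq0$.
\end{proof}

\begin{lemma}\label{span}
The values of $\LieA(V)$ span $T_PV$ at every point $P\in V$.
\end{lemma}

\begin{proof}
The coordinate $v$ in Section \ref{construction} was arbitrary, so we may assume $v(P)=0$. By Proposition \ref{ring}(c) there are $n+1$ distinct non-zero numbers $c$ with $P\in U_c$. For each of them $t_c(P)=-1/c\neq0$, so the value of $\xi_c$ at $P$ spans the line $\ker d_Px_c$. These $n+1$ functions $x_c$ generate $\C[V]$. Hence two of their differentials at $P$ are independent, and the two corresponding lines span $T_PV$.
\end{proof}

For subalgebras $B,B'\subset\C[V]$ containing the constants, let $BB'$ be the subalgebra that they generate.

\begin{lemma}\label{merge}
Let $a$ be a rational function on $V$ and $\xi,\eta\in\VFA(V)$. If $\LieA(V)$ contains $B\xi$, $Ba\xi$, $B'\eta$ and $B'a\eta$, then it contains
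\[
BB'\cdot\bigl(\xi(a)\eta+\eta(a)\xi\bigr).
\]
\end{lemma}

\begin{proof}
For $f\in B$ and $g\in B'$, apply (\ref{identity}) to $f\xi$ and $g\eta$:
\[
[f\xi,ag\eta]-[af\xi,g\eta]=fg\bigl(\xi(a)\eta+\eta(a)\xi\bigr).
\]
The left side lies in $\LieA(V)$, and the products $fg$ span $BB'$.
\end{proof}

When $a\in B\cap B'$, the hypotheses on $Ba\xi$ and $B'a\eta$ follow from the other two.

\begin{theorem}\label{module}
There is a field $\mu$ with $\C[V]\mu\subset\LieA(V)$ and $\mu(x_0)\neq0$.
\end{theorem}

\begin{proof}
Call a subalgebra $B\subset\C[V]$ \emph{good} if $x_0\in B$ and $B\zeta\subset\LieA(V)$ for some field $\zeta$ with $\zeta(x_0)\neq0$.

First, $\C[x_0,x_c]$ is good for every $c\neq0$. Indeed, by Proposition \ref{fields}(a) we can apply Lemma \ref{merge} with $a=v$ to $\C[x_0]\xi_0$ and $\C[x_c]\xi_c$. By Proposition \ref{fields}(b), the resulting field $\zeta=\xi_0(v)\xi_c+\xi_c(v)\xi_0$ satisfies
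\[
\zeta(x_0)=\xi_0(v)\,\xi_c(x_0)\neq0.
\]

Second, if $B$ and $B'$ are good, with fields $\xi$ and $\eta$, then $BB'$ is good. Indeed, Lemma \ref{merge} applies with $a=x_0\in B\cap B'$, and the resulting field $\zeta=\xi(x_0)\eta+\eta(x_0)\xi$ satisfies
\[
\zeta(x_0)=2\,\xi(x_0)\,\eta(x_0)\neq0.
\]

By Proposition \ref{ring}(b), the algebras $\C[x_0,x_c]$ with $c=1,\dots,n$ generate $\C[V]$. Therefore $\C[V]$ is good.
\end{proof}

\subsection*{End of the proof of Theorem \ref{main}}

Take $\mu$ from Theorem \ref{module}, and apply Lemma \ref{merge} with $a=x_0$ to $\C[V]\mu$ and $\C[x_0]\xi_0$. It follows that $\LieA(V)$ contains the module
\[
\mathfrak{M}=\C[V]\,\mu+\C[V]\,\mu(x_0)\xi_0.
\]
The non-zero field $\xi_0$ annihilates $x_0$ and $\mu$ does not, so $\mathfrak{M}$ has rank two. Thus $\VFA(V)/\mathfrak{M}$ is a finitely generated torsion module, and some non-zero $h\in\C[V]$ satisfies $h\VFA(V)\subset\mathfrak{M}\subset\LieA(V)$. Lemma \ref{span} and Theorem \ref{principle} now give $\LieA(V)=\VFA(V)$. \qed

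\end{document}
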